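\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Qu}{Qu}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\rank}{rank}

\title{On the nodes of real determinantal quartics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of the Degtyarev--Itenberg theorem on the
real nodes of a generic determinantal quartic surface with nonempty
spectrahedral region. All twenty arrangements are obtained from one matrix
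formula, which is checked by hand.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
The determinant of a generic symmetric $(4\times4)$-matrix of linear forms
on~$\PP^3$ defines a quartic surface with ten nodes. If the matrix is real,
the points where it is definite form the \emph{spectrahedral region}, and one
can ask how the real nodes are placed relative to this region. Degtyarev and
Itenberg~\cite{DI} showed that there are twenty possibilities. Their proof
uses the global Torelli theorem for $K3$-surfaces, the arithmetic of lattices,
and a fundamental polyhedron of a hyperbolic reflection group.

Ottem, Ranestad, Sturmfels, and Vinzant~\cite{ORSV} found a second proof.
They obtain the restrictions by projecting the quartic from a node. For the
existence, they list twenty quadruples of integer matrices, each verified by
computing the ten nodes and the eigenvalues at the real ones. Later,
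Brysiewicz, Kozhasov, and Kummer~\cite[\S2]{BKK} gave a short derivation of the
restrictions in any degree, quoting the existence of a real node from a
theorem of Friedland, Robbin, and Sylvester~\cite{FRS}. Their argument,
together with the list in~\cite{ORSV}, is the simplest earlier proof that we
know of.

In this paper, the twenty computations are replaced with a single one,
involving only $(2\times2)$-matrices and quadratic polynomials in one
variable. We also prove the restrictions directly, without using~\cite{FRS}.
Apart from textbook theorems, the only fact quoted is the classical count of
the nodes, i.e., the degree of the variety of quadrics of rank at most two.

\subsection{Principal results}
We prove the main theorem of~\cite{DI} in full; the terminology is recalled
in Subsection~\ref{s.notation}.

\begin{theorem}[Degtyarev, Itenberg]\label{th.main}
A transversal real determinantal quartic with nonempty spectrahedral
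region~$R$, having $m$ real nodes in the boundary of~$R$ and $n$ other real
nodes, exists if and only if the integers $m,n\ge0$ are both even and
$2\le m+n\le10$.
\end{theorem}

The proof is completed in Subsection~\ref{proof.main}. Our examples depend on
a sign $\sigma=\pm1$ and four real numbers $c_1,\dots,c_4$. Their nodes are
labelled by the ten roots of
\begin{equation}\label{eq.labels}
(t-\sigma)^2\prod_{i=1}^4(t^2-2c_it+1).
\end{equation}
Positive roots give nodes in the boundary of~$R$, negative roots give the
other real nodes, and nonreal roots give nonreal nodes. Thus, the nodes come
in five pairs, which are placed independently, except that the first pair is
always real.

\subsection{Contents of the paper}
In Section~\ref{S.webs}, we restate the problem in terms of matrices of rank
two. The restrictions are established in Section~\ref{S.restrictions}. The
construction, which is the new part of the proof, occupies
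Section~\ref{S.construction}.

\section{Webs of quadrics}\label{S.webs}

This section fixes the terminology and shows, in Lemma~\ref{perturb}, that in
an example only the matrices of rank at most two need to be examined.

\subsection{Notation}\label{s.notation}
Let $\Qu=\PP^9$ be the projective space of complex symmetric
$(4\times4)$-matrices, and let $\Delta\supset\Delta'\supset\Delta''$ be the
loci of rank at most $3$, $2$, and~$1$. They are irreducible, of dimension
$8$, $6$, and~$3$, and one has $\deg\Delta'=10$, see
\cite[Proposition~12]{HT}. The strata $\Delta\smallsetminus\Delta'$,
$\Delta'\smallsetminus\Delta''$, and $\Delta''$ are smooth.

A \emph{web} is a projective $3$-space $V\subset\Qu$. It is \emph{real} if it
is spanned by real matrices, and \emph{transversal} if it is transversal to
the three strata. A \emph{transversal real determinantal quartic} is a surface
$V\cap\Delta\subset V\cong\PP^3$, where $V$ is a transversal real web. Such a
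web misses~$\Delta''$ and meets $\Delta'$ at ten points, which are the nodes
of the quartic.

A real point of~$\Qu$ is called definite, semidefinite, or indefinite if a
real matrix representing it is so; both signs are allowed. The spectrahedral
region~$R$ is the set of definite points of~$V$. If $R\ne\varnothing$, its
closure is the set of semidefinite points of~$V$. Indeed, a limit of definite
points is semidefinite, and $N+\delta P$ is definite whenever $N$ is positive
semidefinite, $P$ is positive definite, and $\delta>0$. Hence, the pair
$(m,n)$ in Theorem~\ref{th.main} is the type of~$V$ in the following sense.

\begin{definition}
A real web~$V$ has \emph{type} $(m,n)$ if $V\cap\Delta'$ has exactly $m$
semidefinite and $n$ indefinite real points.
\end{definition}

\subsection{Perturbations}

\begin{lemma}\label{perturb}
Let $V$ be a real web that has a definite point and meets $\Delta'$ at exactly
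ten complex points, all of rank~$2$. Then there is a transversal real web that
has a definite point and is of the same type as~$V$.
\end{lemma}

\begin{proof}
Since $\deg\Delta'=10$, B\'ezout's theorem implies that $V$ meets $\Delta'$
transversally at the ten points. Hence, a real web~$V'$ close to~$V$ meets
$\Delta'$ exactly once near each of them, and nowhere else. Nonreal points
remain nonreal, and real points remain real by uniqueness. The signature is
locally constant on real matrices of a fixed rank. Therefore, $V'$ has a
definite point and is of the same type as~$V$.

By Bertini's theorem, all webs outside a proper algebraic subset of the
Grassmannian are transversal. The real points of this subset are nowhere dense
in the real Grassmannian, so $V'$ can be chosen transversal.
\end{proof}

\section{The restrictions}\label{S.restrictions}

The two propositions of this section yield the `only if' part of
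Theorem~\ref{th.main}.

\subsection{The parity}
The following argument is an affine version of that in~\cite[\S2]{BKK}.

\begin{proposition}\label{parity}
If a transversal real web~$V$ of type $(m,n)$ has a definite point, then $m$
is even.
\end{proposition}

\begin{proof}
The affine chart $E\cong\R^9$ of real symmetric matrices of trace~$1$ contains
all semidefinite points of~$\Qu$. Let $P_r\subset E$ be the manifold of
semidefinite matrices of rank~$r$. Then $\dim P_1=3$, $\dim P_2=6$, and the
union $P_1\cup P_2$ is compact. The affine $3$-space $W=V\cap E$ misses~$P_1$
and meets $P_2$ transversally at $m$ points.

The affine $4$-spaces $U$ with $W\subset U\subset E$ are parametrized
by~$\PP^5_\R$. Apply Sard's theorem to the projections
$P_r\smallsetminus W\to\PP^5_\R$, $r=1,2$, from~$W$. It gives a space~$U$ that
misses~$P_1$ and is transversal to~$P_2$. (At the points of~$W$, the
transversality is automatic.) Then $U\cap P_2=U\cap(P_1\cup P_2)$ is a compact
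$1$-manifold without boundary, and it crosses the hyperplane $W\subset U$
transversally at $m$ points. Since $W$ separates~$U$, each circle
crosses it an even number of times.
\end{proof}

\subsection{A real node}
The next statement is a consequence of~\cite{FRS}, see~\cite[\S2]{BKK}. We
give a direct proof. The idea of comparing the eigenvectors of $N$ and~$-N$ is
due to Lax~\cite{Lax}.

\begin{proposition}\label{node}
A real web~$V$ with a definite point contains a real point of~$\Delta'$.
\end{proposition}

\begin{proof}
Suppose that it does not. After a change of basis in~$\R^4$, the web contains
the identity matrix~$I$. Let $S\cong S^2$ be the unit sphere in the
$3$-dimensional vector space of real traceless matrices of~$V$. Each $N\in S$
has four distinct eigenvalues, since for a multiple eigenvalue~$\lambda$ the
nonzero matrix $N-\lambda I$ would be in~$\Delta'$. As $S$ is simply
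connected, we can choose unit eigenvectors $u(N)$ and $v(N)$ for the smallest
and the second smallest eigenvalues, continuously in $N\in S$. Then $u(-N)$
and $v(-N)$ are eigenvectors of~$N$ for the other two eigenvalues. Hence, the
vectors
\[
a=\frac{u(N)+u(-N)}{\sqrt2},\qquad
b=\frac{v(N)+v(-N)}{\sqrt2},\qquad
c=\frac{u(N)-u(-N)}{\sqrt2}
\]
are orthonormal. As functions of~$N$, the first two are even and the third is
odd.

Identify $\R^4$ with the quaternions. Left multiplication by~$\bar a$ is an
isometry taking $a$ to~$1$, so $\varphi=\bar ab$ and $\psi=\bar ac$ are
orthogonal imaginary unit quaternions. Thus, we have two maps
$\varphi,\psi\colon S\to S^2$, connected by the homotopy
$\varphi\cos\theta+\psi\sin\theta$, $0\le\theta\le\pi/2$. The even
map~$\varphi$ has degree~$0$, because the antipodal map of~$S$ has
degree~$-1$. The odd map~$\psi$ has odd degree by Borsuk's theorem, see
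\cite[Proposition~2B.6]{Hatcher}. This is a contradiction.
\end{proof}

\section{The construction}\label{S.construction}

In this section, we realize all types, see Theorem~\ref{th.family}, and deduce
Theorem~\ref{th.main}. As in the classical constructions of Harnack and
Hilbert, we perturb a reducible variety. Here it is the union of two quadratic
cones through a twisted cubic.

\subsection{Block matrices}
Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. One has
$J^T=J^{-1}$, and $J^TAJ$ is the adjugate $\adj A$ for any symmetric
$(2\times2)$-matrix~$A$.

\begin{lemma}\label{block}
Let $A$, $B$ be complex symmetric $(2\times2)$-matrices, let $s\ne0$, and let
\[
M=\begin{pmatrix}A&sJ\\ sJ^T&B\end{pmatrix}.
\]
Then $\rank M\ge2$, and equality holds if and only if
\[
B=tA\quad\text{and}\quad s^2=t\det A\quad\text{for some }t\in\C.
\]
If $M$ is real of rank~$2$, then $t$ is real, and $M$ is semidefinite if and
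only if $t>0$.
\end{lemma}

\begin{proof}
The first two rows of~$M$ are independent. They span the other two if and only
if $B=sGJ$ and $sJ^T=GA$ for some matrix~$G$. The first equation gives
$G=s^{-1}BJ^T$, and the second, multiplied by~$sJ$ on the right, becomes
$s^2I=B\adj A$. This is equivalent to $\det A\ne0$ and $B=(s^2/\det A)A$.

If $M$ is real of rank~$2$, then, $A$ being invertible, $M$ is congruent to
$A\oplus0$. Hence, it is semidefinite if and only if $\det A=s^2/t$ is
positive.
\end{proof}

\subsection{The family}
Fix a sign $\sigma=\pm1$ and four distinct real numbers $c_1,\dots,c_4$, none
equal to~$\pm1$. Put
\[
q_i(t)=t^2-2c_it+1,\qquad f=(t-\sigma)q_1,\qquad g=q_2q_3q_4.
\]
A root of~$q_i$ satisfies $t+t^{-1}=2c_i$; hence, the nine roots of~$fg$ are
distinct and nonzero. Both $f^2$ and~$g$ are monic sextics with constant
term~$1$. Thus, we can write
\[
f=-\sigma+f_1t+f_2t^2+t^3,\qquad
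f^2-g=t\,h(t),\qquad h=h_0+h_1t+\dots+h_4t^4.
\]
For a real parameter~$\eps$ and $x=(x_0,x_1,x_2,x_3)$, define
\begin{gather*}
\ell(x)=-\sigma x_0+f_1x_1+f_2x_2+x_3,\\[3pt]
H_\eps(y_0,y_1,y_2)=
\begin{pmatrix}y_0&y_1\\y_1&y_2\end{pmatrix}
+\eps^2\begin{pmatrix}h_3y_1+h_4y_2&0\\0&h_0y_0+h_1y_1+h_2y_2\end{pmatrix},\\[3pt]
M_\eps(x)=
\begin{pmatrix}
H_\eps(x_0,x_1,x_2)&\eps\ell(x)J\\
\eps\ell(x)J^T&H_\eps(x_1,x_2,x_3)
\end{pmatrix}.
\end{gather*}
Let $\nu(t)=(1,t,t^2,t^3)$. The coefficients are placed so that
\begin{equation}\label{eq.cubic}
\ell(\nu(t))=f(t),\qquad
\det H_\eps(1,t,t^2)=\eps^2h(t)+\eps^4k(t),
\end{equation}
where $k=(h_3t+h_4t^2)(h_0+h_1t+h_2t^2)$.

\begin{theorem}\label{th.family}
For all sufficiently small $\eps>0$, the matrices $M_\eps(x)$ form a real
web~$V_\eps$ that has a definite point and meets $\Delta'$ at exactly ten
points, all of rank~$2$. Its type is $(m,n)$, where $m$ and~$n$ are the numbers
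of positive and negative roots of~\eqref{eq.labels}, counted with
multiplicities.
\end{theorem}

\begin{proof}
The linear map~$H_0$ is injective, and the matrix $M_0(2,1,1,2)$ is positive
definite. Both properties persist for small~$\eps$. Hence, $M_\eps$ is a real
projective isomorphism of~$\PP^3$ onto a web with a definite point. Denote the
diagonal blocks of $M_\eps(x)$ by $A$ and~$B$. We find the points of rank at
most~$2$ separately off the plane $\Pi=\{\ell=0\}$ and in it.

\smallskip
\emph{Six points off~$\Pi$.}
Apply Lemma~\ref{block} with $s=\eps\ell(x)\ne0$. Since $H_\eps$ is injective,
the equation $B=tA$ means that $(x_1,x_2,x_3)=t(x_0,x_1,x_2)$, i.e., that
$x=\nu(t)$ after rescaling. By~\eqref{eq.cubic}, this point is off~$\Pi$ if and
only if $f(t)\ne0$, and the equation $s^2=t\det A$ reads $f^2=th+\eps^2tk$, or
\[
g(t)-\eps^2t\,k(t)=0.
\]
The left hand side is a real monic sextic tending to~$g$ as $\eps\to0$. For
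small~$\eps$, it has six simple roots, none of them a root of~$f$, and it has
as many positive, negative, and nonreal roots as~$g$. We obtain six points, all
of rank~$2$. By Lemma~\ref{block}, they are semidefinite, indefinite, or
nonreal according as the corresponding root of~$g$ is positive, negative, or
nonreal.

\smallskip
\emph{Four points in~$\Pi$.}
Here $M_\eps(x)=A\oplus B$. The block~$A$ vanishes only at $[0:0:0:1]$, the
block~$B$ vanishes only at $[1:0:0:0]$, and neither point is in~$\Pi$. Hence,
the rank is at least~$2$, and it equals~$2$ exactly at the common points of the
two conics $\det A=0$ and $\det B=0$ in~$\Pi$. At a real common point both
blocks have rank~$1$, so the point is semidefinite if and only if
$\tr A\cdot\tr B>0$.

For $\eps=0$, the conics are given by
\[
x_0x_2=x_1^2,\qquad x_1x_3=x_2^2.
\]
If $x_1\ne0$, these equations give $x=\nu(t)$ after rescaling, and $t$ is one
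of the three roots of~$f$. If $x_1=0$, then $x_2=0$ and $x=(1,0,0,\sigma)$
after rescaling. Thus, the conics have exactly four common points, and so they
intersect transversally. The product $\tr A\cdot\tr B$ equals $t(1+t^2)^2$ at
the first three points and $\sigma$ at the last one. For small~$\eps$, the four
points persist, real points remain real, nonreal points remain nonreal, and
the sign of $\tr A\cdot\tr B$ at the real points is unchanged. Hence, the four
points are semidefinite, indefinite, or nonreal according as the corresponding
root of $(t-\sigma)f$ is positive, negative, or nonreal.

\smallskip
Since $(t-\sigma)fg$ is the polynomial~\eqref{eq.labels}, the theorem follows.
\end{proof}

\begin{remark}
We do not assert that $V_\eps$ itself is transversal to
$\Delta\smallsetminus\Delta'$; by Lemma~\ref{perturb}, this is not needed.
For numerical examples of transversal webs, see~\cite{ORSV}.
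\end{remark}

\subsection{Proof of Theorem~\ref{th.main}}\label{proof.main}
Let $V$ be a transversal real web of type $(m,n)$ with a definite point. The
nonreal points among its ten nodes form conjugate pairs, so $m+n$ is even and
at most~$10$. By Proposition~\ref{node}, one has $m+n\ge2$. By
Proposition~\ref{parity}, the number~$m$ is even; hence, $n$ is even too.

Conversely, let $m,n\ge0$ be even, with $2\le m+n\le10$. The two roots
of~$q_i$ are positive if $c_i>1$, negative if $c_i<-1$, and nonreal if
$|c_i|<1$. Take $\sigma=1$ if $m>0$ and $\sigma=-1$ otherwise. Then
\[
m'=\tfrac12(m-1-\sigma),\qquad n'=\tfrac12(n-1+\sigma)
\]
are nonnegative integers with $m'+n'\le4$. Choose distinct numbers
$c_1,\dots,c_4$ so that $m'$ of them are in $(1,\infty)$, $n'$ are in
$(-\infty,-1)$, and the rest are in $(-1,1)$. The
polynomial~\eqref{eq.labels} has $m$ positive and $n$ negative roots. By
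Theorem~\ref{th.family} and Lemma~\ref{perturb}, there is a transversal real
web of type $(m,n)$ with a definite point, and its determinantal quartic is as
required.
\qed

\end{document}
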